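\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\el}{\mathfrak l}
\newcommand{\f}{\mathfrak f}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathbf m}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Adjoint cohomology and Leibniz homology of $\sll(2)\ltimes V$]
{The total adjoint cohomology and the Leibniz homology of the Lie algebras
$\sll(2)\ltimes V$}
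\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work over the complex numbers. Let $V$ be a finite dimensional
$\sll(2)$-module and let $\g=\sll(2)\ltimes V$. We determine the adjoint
cohomology $H^k(\g,\g)$ for every $V$ and every $k$. For the irreducible
module $V(m)$ this problem was left open by Burde and Wagemann, who solved it
for $m=1,2,3,5,7$. We also determine the Leibniz homology of $\g$, and we show
that it vanishes in all large degrees exactly when $V$ is $0$, $V(1)$, $V(3)$,
$V(5)$ or $V(7)$. The results rest on a classification of the invariant tensors
in $\sll(2)\otimes V(m_1)\otimes\cdots\otimes V(m_p)$ that are killed by letting
the first factor act on any one of the others. This classification is obtained
from a complex of vector bundles on the projective plane.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The ground field is $\C$. Lie algebras and modules have finite dimension, apart
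from the graded ones that appear in \S\ref{sec.leibniz}.

The adjoint cohomology $H^*(\g,\g)$ governs the derivations and the deformations
of a Lie algebra $\g$. It vanishes when $\g$ is semisimple. For perfect Lie
algebras, by contrast, it is seldom known beyond the first few degrees.

Much of the interest in the perfect case comes from two conjectures of
Pirashvili \cite{P2} (see also \cite{P3}). The Leibniz homology $HL_k(\g)$ of a
semisimple Lie algebra is zero for $k>0$ (see \cite{Nt}, \cite{P1}). The
\emph{weak conjecture} is the converse. Equivalently, it says that a perfect Lie
algebra with $H^*(\g,\g)=0$ is semisimple. The \emph{strong conjecture} says that
$\g$ is semisimple as soon as $HL_k(\g)=0$ for all large $k$.

The basic non-semisimple perfect Lie algebras are $\g=\sll(2)\ltimes V(m)$, where
$V(m)$ denotes the simple module of dimension $m+1\ge 2$. Their adjoint cohomology
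in degrees $k\le 2$ goes back to the work of Richardson \cite{Ri} and Rauch
\cite{Ra} on rigidity. Burde and Wagemann \cite{BW2}, continuing \cite{BW1},
obtained degrees $3$ and $4$ for odd $m$, and all degrees for $m=1,2,3,5,7$. They
left the total cohomology undetermined for general $m$. The obstacle is a long
exact sequence whose terms are known from classical invariant theory, but whose
connecting maps have unknown rank.

\medskip

Here we find all of these ranks. We do so for an arbitrary $\sll(2)$-module $V$,
so the answer covers every Lie algebra with Levi factor $\sll(2)$ and abelian
radical. We then compute the Leibniz homology of the same algebras and list those
for which the strong conjecture fails. The weak conjecture is known for abelian
radicals \cite{BW1}, and we do not decide it in general.

\subsection{Main results}
Let $\s=\sll(2)$, let $V$ be an $\s$-module of dimension $d$, regarded as an
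abelian Lie algebra, and let $\g=\s\ltimes V$. We write $\mu_r$ for the
multiplicity of $V(r)$ in $V$, and we set
\[
a_k=\dim\Hom_\s(\Lambda^kV,V),\quad b_k=\dim\Hom_\s(\Lambda^kV,\s),\quad
c_k=\dim(\Lambda^kV)^\s .
\]
These numbers are zero unless $0\le k\le d$ and are unchanged under
$k\mapsto d-k$. They can be read off from the weights of $V$ (see
\eqref{eq.char}). The part of the answer that is not given by these
multiplicities is described by the following sequences.

\begin{definition}\label{def.special}
Let $\m=(m_1,\dots,m_p)$, $p\ge1$, be a non-increasing sequence of non-negative
integers. We call $\m$ \emph{special} if its sum is an even number $2n$ and one of
the following holds.
\begin{enumerate}[(I)]
\item All entries are even, $n$ is odd, and $m_1\le n+1$.
\item All entries are even, $n$ is even, $p\ge3$, and $m_2+m_3\ge n+2$.
\item Some entry is odd and, if $m_o$ is a smallest odd entry, there is an index
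$i\ne o$ such that $n-m_i$ is odd and $-1\le n-m_i\le m_o-2$.
\end{enumerate}
We will see that in (III) the index $i$ is unique once $o$ is chosen. In (II) the
values $m_1,m_2,m_3$ are said to be \emph{marked}. In (III) the value $m_o$ is
\emph{marked} if $m_i=m_o$. No other value is marked.
\end{definition}

Let $p_r$ be the number of entries of $\m$ equal to $r$. We put $\kappa_p=0$ for
$p\le0$ and, for $p\ge1$,
\begin{equation}\label{eq.kappa}
\kappa_p=\sum_{\substack{\m\text{ special}\\ \text{of length }p}}\;
\prod_{r\text{ marked}}\binom{\mu_r+p_r-1}{p_r}
\prod_{r\text{ not marked}}\binom{\mu_r}{p_r}.
\end{equation}
A sequence contributes only if its entries are highest weights of $V$, so the sum
is finite.

\begin{theorem}\label{thm.main}
For every $\s$-module $V$ and every $k$ we have $\dim H^k(\g,\g)=e_k+e_{k-3}$,
where
\[
e_k=a_k-b_{k-1}+\kappa_{d-k}+\kappa_{d-k+1}.
\]
\end{theorem}

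For irreducible $V$ this solves the problem of \cite{BW2}. We write $[U:V(r)]$ for
the multiplicity of $V(r)$ in $U$.

\begin{theorem}\label{thm.irred}
Let $\g=\sll(2)\ltimes V(m)$, $m\ge1$. Then $\dim H^k(\g,\g)=e_k+e_{k-3}$, where
\[
e_k=[\Lambda^kV(m):V(m)]-[\Lambda^{k-1}V(m):V(2)]+\epsilon_k
\]
and
\[
\epsilon_k=\begin{cases}
1,&\text{if $m=2$ and $k\in\{2,3\}$},\\
1,&\text{if $m\equiv0 \bmod 4$ and $k\in\{m-2,m-1\}$},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

In \S\ref{sec.reduction} we reduce Theorem \ref{thm.main} to a question about
invariant tensors. Let $T=V(m_1)\otimes\cdots\otimes V(m_p)$, define
$\rho_i:\s\otimes T\to T$ by
\[
\rho_i(x\otimes v_1\otimes\cdots\otimes v_p)
=v_1\otimes\cdots\otimes xv_i\otimes\cdots\otimes v_p,
\]
and let
\[
K(\m)=\{\varphi\in(\s\otimes T)^\s:\ \rho_1\varphi=\dots=\rho_p\varphi=0\}.
\]
The main work of the paper, carried out in \S\S\ref{sec.geom}--\ref{sec.odd}, is
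the proof of the next result. Theorems \ref{thm.main} and \ref{thm.irred} are
deduced from it in \S\ref{sec.adjoint}.

\begin{theorem}\label{thm.tensors}
The space $K(\m)$ has dimension $1$ if $\m$ is special and is zero otherwise. If
$\m$ is special and $m_j=m_k$ with $j\ne k$, then the interchange of the factors
$j$ and $k$ acts on $K(\m)$ by $-1$ if the value $m_j$ is marked, and by $1$ if it
is not.
\end{theorem}

The kernels to be computed are Koszul cohomology groups. Green \cite{Gr} showed
that such groups are controlled by rank one relations, which here are the pairs
$(x,v)$ with $xv=0$. His theorem gives vanishing in a range of degrees. To get
exact dimensions we realize $K(\m)^*$ as a hypercohomology group on $\PP(\s)$, in
the manner of the geometric technique for syzygies \cite{We}.

Finally, let $I(t)=\sum_k c_kt^k$ and $h(t)=\sum_k e_{d-k}t^k$. In
\S\ref{sec.leibniz} we prove the following.

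\begin{theorem}\label{thm.leibniz}
For every $\s$-module $V$,
\begin{equation}\label{eq.HL}
\sum_{k\ge0}\dim HL_k(\g)\,t^k=\frac{I(t)}{I(t)-t\,h(t)}.
\end{equation}
We have $HL_k(\g)=0$ for all large $k$ if and only if $V=0$ or $V\cong V(m)$ with
$m\in\{1,3,5,7\}$. For these $m$ the series \eqref{eq.HL} equals
$1+t^2+\dots+t^{m+1}$.
\end{theorem}

Thus exactly four of our algebras contradict the strong conjecture. The case $m=1$
is contained in Lodder's computation for the affine symplectic algebras \cite{L1}.
So the failure of that conjecture already follows from his work, although we have
not seen this consequence pointed out. The shape of \eqref{eq.HL} is that of his
structure theorem \cite{L2}, which is proved under additional hypotheses. What we
add is the value of $h(t)$ and the complete list.

\section{Reduction to invariant tensors}\label{sec.reduction}

The ideal $V$ acts trivially on itself and maps $\s$ into $V$. Hence the boundary
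of the complex $\Lambda V\otimes\g$, which computes $H_*(V,\g)$, is zero on
$\Lambda^pV\otimes V$. On $\Lambda^pV\otimes\s$ it is, up to sign,
\[
\partial_p(v_1\wedge\dots\wedge v_p\otimes x)=
\sum_{i=1}^p(-1)^{p-i}\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p
\otimes xv_i .
\]
Let $K_p$ be the kernel of
$\partial_p:(\Lambda^pV\otimes\s)^\s\to(\Lambda^{p-1}V\otimes V)^\s$. Note that
$K_p=0$ for $p\le0$.

\begin{lemma}\label{lem.HS}
We have $H^k(\g,\g)\cong H^k(V,\g)^\s\oplus H^{k-3}(V,\g)^\s$ and
\[
\dim H^k(V,\g)^\s=\dim H_{d-k}(V,\g)^\s
=a_k-b_{k-1}+\dim K_{d-k}+\dim K_{d-k+1}.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 13]{HS}, $H^*(\g,\g)\cong H^*(\s)\otimes H^*(V,\g)^\s$, and
$H^*(\s)$ is $\C$ in degrees $0$ and $3$ and zero elsewhere. The $\s$-module
$\Lambda^dV$ is trivial, so Poincar\'e duality for $V$ gives an $\s$-isomorphism
$H^k(V,\g)\cong H_{d-k}(V,\g)$. Taking $\s$-invariants is exact, so
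$H_p(V,\g)^\s$ is the direct sum of $K_p$ and the cokernel of $\partial_{p+1}$ on
invariants. As all $\s$-modules are self-dual, its dimension is
\[
\dim K_p+a_p-b_{p+1}+\dim K_{p+1}.
\]
Now put $p=d-k$.
\end{proof}

Write $V=\bigoplus_r U_r\otimes V(r)$, where $\dim U_r=\mu_r$. Let
$\Sigma_\m=\prod_r\Sigma_{p_r}$ be the stabilizer of $\m$ in the symmetric group
$\Sigma_p$.

\begin{lemma}\label{lem.multi}
For $p\ge1$,
\[
K_p\cong\bigoplus_{\m}\Hom_{\Sigma_\m}\Big(\mathrm{sgn},\,
K(\m)\otimes\bigotimes_rU_r^{\otimes p_r}\Big),
\]
where $\m$ runs over the non-increasing sequences of length $p$.
\end{lemma}

\begin{proof}
Identify $\Lambda^pV$ with the alternating tensors in $V^{\otimes p}$. Then
$\partial_p$ is a non-zero multiple of $\rho_p$, and an alternating tensor killed
by $\rho_p$ is killed by every $\rho_i$. Thus $K_p$ is the sign component of the
common kernel of the $\rho_i$ on $(\s\otimes V^{\otimes p})^\s$. This common kernel
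is the direct sum of the $\Sigma_p$-modules induced from the $\Sigma_\m$-modules
$K(\m)\otimes\bigotimes_rU_r^{\otimes p_r}$. Frobenius reciprocity gives the result.
\end{proof}

\begin{lemma}\label{lem.redundant}
If $m_1+\dots+m_p$ is odd then $K(\m)=0$. In general, any one of the $p$ equations
defining $K(\m)$ follows from the others.
\end{lemma}

\begin{proof}
In the first case all weights of $\s\otimes T$ are odd. In general,
$\rho_1+\dots+\rho_p$ is the action map $\s\otimes T\to T$. It sends invariants into
$T^\s\cap\s T=0$.
\end{proof}

From now on we assume that $m_1+\dots+m_p=2n$ is even.

\section{A geometric interpretation of $K(\m)$}\label{sec.geom}

Let $S=\mathrm{SL}(2)$ and let $\PP\cong\PP^2$ be the space of lines in $\s$. Thus
$\cO(-1)\subset\s\otimes\cO$ and $H^0(\cO(1))=\s^*$. The facts about line bundles
that we need are collected in \S\ref{appendix}. The action of $\s$ on $V(m)$ defines
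an $S$-equivariant complex
\[
F(m)=\big[\,V(m)\otimes\cO(-1)\xrightarrow{\ \alpha_m\ }V(m)\otimes\cO\,\big],
\qquad\alpha_m(v\otimes x)=xv,
\]
placed in degrees $-1$ and $0$. Put $m_0=0$ and, for $0\le\ell\le p$, let
\[
F_\ell=V(m_\ell)\otimes\cO(1)\otimes
\bigotimes_{1\le i\le p,\ i\ne\ell}F(m_i).
\]
The elements of $\Sigma_\m$ that fix $\ell$ (all of them, if $\ell=0$) act on $F_\ell$
by permuting the factors, with the usual sign rule for complexes.

\begin{prop}\label{prop.hyper}
For each $\ell$ there is an isomorphism $K(\m)^*\cong\HH^0(\PP,F_\ell)^S$ that
commutes with the elements of $\Sigma_\m$ fixing $\ell$.
\end{prop}

\begin{proof}
The term of $F_\ell$ in degree $-k$ is a direct sum of copies of $\cO(1-k)$. This
line bundle has cohomology only in degree $0$ if $k\le1$, none if $k=2,3$, and only
in degree $2$ if $k\ge4$. Hence the terms with $k\ge2$ contribute to the spectral
sequence $H^j(F_\ell^i)\Rightarrow\HH^{i+j}(F_\ell)$ only in total degrees $\le-2$.
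It follows that $\HH^0(F_\ell)$ is the cokernel of
\[
H^0(F_\ell^{-1})=\bigoplus_{1\le i\le p,\ i\ne\ell}T
\longrightarrow H^0(F_\ell^0)=\s^*\otimes T .
\]
Fix an $\s$-isomorphism $V(r)^*\cong V(r)$ for each $r$. The $i$th component of the
above map is then the transpose of $\rho_i$, up to sign. Take invariants and, if
$\ell\ne0$, apply Lemma \ref{lem.redundant}.
\end{proof}

We will compute this group from the cohomology sheaves $\cH^j$ of $F_\ell$, using the
other spectral sequence
\begin{equation}\label{eq.ss}
E_2^{i,j}=H^i(\PP,\cH^j)^S\ \Longrightarrow\ \HH^{i+j}(\PP,F_\ell)^S .
\end{equation}
Let $C\cong\PP^1$ be the conic $\det x=0$ of nilpotent elements.

\begin{lemma}\label{lem.local}
\begin{enumerate}[(a)]
\item If $m$ is even then $\alpha_m$ has corank $1$ everywhere. Its kernel is
$\cO(-\frac m2-1)$ and its cokernel is $\cO(\frac m2)$.
\item If $m$ is odd then $\alpha_m$ is invertible off $C$. Near a point of $C$ with
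local equation $z$, it has matrix $\mathrm{diag}(1,\dots,1,z^{(m+1)/2})$ in suitable
local bases.
\item For every $m$, the kernel and the cokernel of $\alpha_m|_C$ are line bundles of
degrees $-m-2$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V(m)$ as the space of binary forms of degree $m$, and $\s$ as $V(2)$. A
non-zero nilpotent $x=u^2$ acts on $V(m)$ with a single Jordan block, and its kernel
is spanned by $u^m$. If $x$ has eigenvalues $\pm\lambda\ne0$ on $V(1)$, its eigenvalues
on $V(m)$ are $m\lambda,(m-2)\lambda,\dots,-m\lambda$.

For even $m$ the kernel of every $x\ne0$ is therefore the line spanned by $x^{m/2}$.
For odd $m$ the determinant of $\alpha_m$ is a non-zero multiple of
$(\det x)^{(m+1)/2}$ and the corank along $C$ is $1$, which gives (b). The kernels in
(a) and (c) follow from these descriptions, since $\cO(-1)|_C$ has degree $-2$. The
cokernels are found by comparing determinants.
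\end{proof}

\section{Sequences with even entries}\label{sec.even}

In this section all $m_i$ are even.

\begin{prop}\label{prop.even}
Theorem \ref{thm.tensors} holds for $\m$.
\end{prop}

\begin{proof}
By Lemma \ref{lem.local}(a), each $F(m_i)$ is locally the direct sum of its cohomology
and a contractible complex. The K\"unneth formula gives
\[
\cH^{-k}(F_\ell)=\bigoplus_{|A|=k}V(m_\ell)\otimes\cO(d_A),\qquad
d_A=n+1-\frac{m_\ell}2-\sum_{i\in A}(m_i+1),
\]
where $A$ runs over the subsets of $\{1,\dots,p\}\setminus\{\ell\}$. The flip of the
tensor square of a line bundle is the identity. So a transposition $(i\,j)\in\Sigma_\m$
fixing $\ell$ acts on the summand $A$ by $1$ if $i,j\notin A$, and, because of the sign
rule, by $-1$ if $i,j\in A$.

Put $X_k=H^0(\cH^{-k})^S$ and $Y_k=H^2(\cH^{-k})^S$. Line bundles on $\PP$ have no
$H^1$, so \eqref{eq.ss} and Proposition \ref{prop.hyper} give an exact sequence
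\begin{equation}\label{eq.five}
X_1\longrightarrow Y_2\longrightarrow K(\m)^*\longrightarrow X_0\longrightarrow Y_1 .
\end{equation}
By \S\ref{appendix}(i), the summand $A$ contributes one dimension to $X_{|A|}$ if
\[
n+1-m_\ell-\sum_{i\in A}(m_i+1)
\]
is even and non-negative, and nothing otherwise. It contributes to $Y_{|A|}$ according
to the same rule applied to $\sum_{i\in A}(m_i+1)-n-4$. Call a pair $\{i,j\}$ of
distinct indices \emph{heavy} if $m_i+m_j\ge n+2$. With all indices in
$\{1,\dots,p\}\setminus\{\ell\}$, we obtain the following dimensions:
\[
\begin{array}{c|c|c}
 & n\text{ odd} & n\text{ even}\\ \hline
X_0 & 1\text{ if }m_\ell\le n+1,\text{ otherwise }0 & 0\\
Y_1 & \#\{i: m_i\ge n+3\} & 0\\
X_1 & 0 & \#\{i: m_i+m_\ell\le n\}\\
Y_2 & 0 & \#\{\text{heavy pairs}\}
\end{array}
\]

\noindent{\sc Case 1: $n$ is odd.} Take $\ell=1$. For $i\ge2$ we have
$2m_i\le m_1+m_i\le2n$, so $Y_1=0$ and $K(\m)^*\cong X_0$. Hence $K(\m)$ has dimension
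$1$ if (I) holds and is zero otherwise. Now take $\ell=0$. Then $K(\m)^*$ embeds in $X_0$,
on which all of $\Sigma_\m$ acts trivially.

\smallskip
\noindent{\sc Case 2: $n$ is even.} Two heavy pairs cannot be disjoint, because the
entries add up to $2n$. If $\{2,4\}$ were heavy then $\{1,3\}$ would be heavy too. As $\m$
is non-increasing, it follows that the only pair avoiding $1$ that can be heavy is
$\{2,3\}$. Taking $\ell=1$ in \eqref{eq.five}, we find that $\dim K(\m)\le1$ and that
$K(\m)=0$ unless (II) holds.

Assume (II). If $p\ge4$ then $m_4<m_3$, since $\{2,3\}$ is heavy and $\{2,4\}$ is not. So
the marked values occur only in the first three positions. Write $\{1,2,3\}=\{\ell,i,j\}$
in any way. For each $k\ge4$ map $F(m_k)$ onto its cokernel. This gives a map of complexes
\[
F_\ell\longrightarrow G=V(m_\ell)\otimes\cO(1)\otimes F(m_i)\otimes F(m_j)\otimes
\bigotimes_{k\ge4}\cO(m_k/2),
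\]
which on cohomology sheaves is the projection onto the summands with $A\subset\{i,j\}$.
The complex $G$ has its own sequence \eqref{eq.five}. Every pair in $\{1,2,3\}$ is heavy,
so $X_1(G)=X_0(G)=0$, and $\HH^0(G)^S\cong Y_2(G)$ has dimension $1$. The map
$Y_2\to Y_2(G)$ is onto. By naturality, so is $K(\m)^*\to\HH^0(G)^S$. Therefore
\[
K(\m)^*\cong Y_2(G)\ne0 .
\]
This isomorphism commutes with $(i\,j)$ if $m_i=m_j$, and with the transpositions of equal
entries in positions $\ge4$. On the summand $A=\{i,j\}$ the former acts by $-1$ and the
latter act by $1$. Since $\ell\in\{1,2,3\}$ was arbitrary, all signs are as stated.
\end{proof}

\section{Sequences with an odd entry}\label{sec.odd}

Suppose now that some entry is odd, and let $m_o$ be a smallest odd entry. The sum of the
entries is even, so at least two of them are odd and $n\ge m_o$.

\begin{lemma}\label{lem.unique}
At most one index $i\ne o$ satisfies the condition in {\rm(III)}.
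\end{lemma}

\begin{proof}
Suppose that two indices $i$ and $j$ do. Then $m_i\equiv m_j\bmod2$, so the remaining
entries have even sum. They include $m_o$, hence at least two odd entries, and so their sum
is at least $2m_o$. But this sum is $(n-m_i)+(n-m_j)\le2m_o-4$.
\end{proof}

\begin{prop}\label{prop.odd}
Theorem \ref{thm.tensors} holds for $\m$.
\end{prop}

\begin{proof}
Let $\nu=(m_o+1)/2$ and let $Z$ be the multiple conic $(\det x)^\nu=0$. By Lemma
\ref{lem.local}(b), $F(m_o)$ is a resolution of an invertible sheaf $E$ on $Z$. Hence there
is a quasi-isomorphism
\begin{equation}\label{eq.restrict}
F_0\longrightarrow E(1)\otimes\bigotimes_{k\ne o}F(m_k)|_Z .
\end{equation}
By the minimality of $m_o$, each $\alpha_{m_k}|_Z$ is locally $\mathrm{diag}(1,\dots,1,0)$.
Its kernel and cokernel are thus invertible sheaves on $Z$, and their restrictions to $C$
are given by Lemma \ref{lem.local}(c). The K\"unneth formula on $Z$ yields
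\[
\cH^0(F_0)=L,\qquad\cH^{-1}(F_0)=\bigoplus_{k\ne o}L_k,
\]
where $L$ and the $L_k$ are equivariant invertible sheaves on $Z$ with
\[
\deg L|_C=2n+2,\qquad\deg L_k|_C=2(n-m_k).
\]
All cohomology sheaves are supported on a curve. So \eqref{eq.ss} gives an exact sequence
\[
0\longrightarrow\bigoplus_{k\ne o}H^1(L_k)^S\longrightarrow K(\m)^*
\longrightarrow H^0(L)^S\longrightarrow0 .
\]
We apply \S\ref{appendix}(iii). Since $2n+2>2m_o-2=4(\nu-1)$, we have $H^0(L)^S=0$. The space
$H^1(L_k)^S$ has dimension $1$ if $n-m_k=2r-1$ for some $0\le r\le\nu-1$, and is zero
otherwise. This is the condition in (III). By Lemma \ref{lem.unique}, $K(\m)$ has dimension
$1$ if (III) holds and is zero otherwise.

Assume (III), so that $K(\m)^*=H^1(L_i)^S$. A transposition $\tau\in\Sigma_\m$ acts on
$\bigoplus_kL_k$ by an $S$-equivariant automorphism. Its action on $K(\m)^*$ is induced by the
diagonal component $L_i\to L_i$, which can be computed locally.

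Near a point of $C$, diagonalize each $\alpha_{m_k}$ as $\mathrm{diag}(1,\dots,1,f_k)$, using
the same bases for equal entries. Here $f_k=z^{(m_k+1)/2}$ if $m_k$ is odd and $f_k=0$ if $m_k$
is even. Up to a contractible summand, $F_0$ becomes the Koszul complex on generators
$\xi_1,\dots,\xi_p$ with $\xi_k\mapsto f_k$, and $\tau$ permutes the generators. The map
\eqref{eq.restrict} sets $\xi_o=0$ and reduces modulo $f_o$. Therefore $L_i$ is generated by the
class of the cycle
\[
\zeta=\xi_i-(f_i/f_o)\,\xi_o,
\]
and the $L_i$-component of any cycle is its coefficient of $\xi_i$, taken modulo $f_o$.

If $\tau$ fixes $i$, the coefficient of $\xi_i$ in $\tau\zeta$ is $1$. If $\tau$ moves $i$, then
$\tau=(i\,o)$ by Lemma \ref{lem.unique}. In that case $m_i=m_o$, $\zeta=\xi_i-\xi_o$ and
$\tau\zeta=-\zeta$. The same lemma shows that when $m_i=m_o$ no third entry has this value. So
the signs are as stated.
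\end{proof}

Lemma \ref{lem.redundant} and Propositions \ref{prop.even} and \ref{prop.odd} together prove
Theorem \ref{thm.tensors}.

\section{The adjoint cohomology of $\sll(2)\ltimes V$}\label{sec.adjoint}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Theorem \ref{thm.tensors}, only special sequences contribute to Lemma \ref{lem.multi}. For
such a sequence $\Sigma_{p_r}$ acts on the line $K(\m)$ by the sign character if $r$ is marked,
and trivially otherwise. The summand of $K_p$ indexed by $\m$ is therefore
\[
\bigotimes_{r\text{ marked}}\mathrm{Sym}^{p_r}U_r\ \otimes
\bigotimes_{r\text{ not marked}}\Lambda^{p_r}U_r .
\]
Thus $\dim K_p=\kappa_p$, and Lemma \ref{lem.HS} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.irred}]
Only constant sequences $(m,\dots,m)$ contribute to \eqref{eq.kappa}, and for $p>1$ the value $m$
must be marked. In (I) this forces $p=1$, and then $m=2$. In (II) it forces $p=3$, and the
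conditions say that $m\equiv0\bmod4$. In (III) it forces $p=2$, but then $n-m=0$ is not odd. Hence
$\kappa_1=1$ if $m=2$, $\kappa_3=1$ if $m\equiv0\bmod4$, and $\kappa_p=0$ in all other cases. Now
use Theorem \ref{thm.main} with $d=m+1$.
\end{proof}

\begin{example}
For the first values of $m$ not covered in \cite{BW2}, the Poincar\'e polynomial of $H^*(\g,\g)$
is as follows.
\[
\begin{array}{c|l}
m&\sum_k\dim H^k(\g,\g)\,t^k\\ \hline
4&(1+t^3)(t+t^2)\\
6&(1+t^3)(t+t^2+t^4+t^5)\\
8&(1+t^3)(t+t^4+2t^5+2t^6)\\
9&(1+t^3)(t+2t^3+3t^5+2t^7+t^9)
\end{array}
\]
\end{example}

\begin{example}
If $V$ is a direct sum of copies of $V(1)$ then all $\kappa_p$ vanish. If $V$ is a direct sum of
$\mu$ copies of $V(2)$ then $\kappa_p=\binom\mu p$ for odd $p$, and $\kappa_p=0$ for even $p$. If
$V=V(2)\oplus V(3)$, the contributing sequences are $(2)$ and $(3,3,2)$, the value $3$ being marked
in the second. So $\kappa_1=\kappa_3=1$ and the other $\kappa_p$ vanish.
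\end{example}

\section{The Leibniz homology of $\sll(2)\ltimes V$}\label{sec.leibniz}

We use the description of the Leibniz complex by a differential graded (dg) Lie algebra (see
\cite{Mo}). Let $\f$ be the free graded Lie algebra on a copy $\bar\g$ of the adjoint module,
placed in homological degree $1$. Let $\el=\g\ltimes\f$, with the differential determined by
$\bar x\mapsto x$ for $x\in\g$. The dg $\el$-module $U(\el)\otimes_{U(\g)}\C$ is the tensor algebra
on $\bar\g$, with boundary
\[
\bar x_1\cdots\bar x_k\longmapsto\sum_{i<j}(-1)^{i-1}\,
\bar x_1\cdots\widehat{\bar x_i}\cdots\bar x_{j-1}\,\overline{[x_i,x_j]}\,\bar x_{j+1}\cdots\bar x_k .
\]
Up to signs and reversal of the factors, this is the complex defining $HL_*(\g)$. Let $\cC$ be its
graded dual.

Let $M$ be a dg $\el$-module in cohomological degrees $\ge0$, of finite dimension in each degree.
In the Chevalley--Eilenberg algebra of $\el$, the generators dual to $\f_{\ge2}$ and the products of
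two generators dual to $\f_1$ generate a dg ideal. Reducing the relative cochain complex
$C^*(\el,\s;M)$ modulo this ideal gives the complex
\[
\Phi(M)=\big(\Lambda V^*\otimes(\C\oplus\g^*)\otimes M\big)^\s,
\]
where $V^*$ has degree $1$ and $\g^*=\f_1^*$ has degree $2$. Its differential is the sum, with the
usual signs, of four maps:
\begin{itemize}
\item the differential of $M$;
\item the Chevalley--Eilenberg differential of $V$ with values in $(\C\oplus\g^*)\otimes M$;
\item the derivation $D:\Lambda V^*\to\Lambda V^*\otimes\g^*$ extending the inclusion $V^*\subset\g^*$;
\item the map $\theta:M\to\g^*\otimes M$ given by the action of $\bar\g$.
\end{itemize}
The last two are zero on the summand containing $\g^*$. The functor $\Phi$ is exact. It preserves
quasi-isomorphisms, as one sees from the finite filtration by the degree in
$\Lambda V^*\otimes(\C\oplus\g^*)$.

Each $\Phi(M)$ is a dg module over the augmented dg algebra $B=\Phi(\C)$. The dg ideal
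$\Omega=(\Lambda V^*\otimes\g^*)^\s$ of $B$ has square zero, and $A=B/\Omega=(\Lambda V^*)^\s$ has zero
differential. As a complex, $B$ is the direct sum of $\C$ and, for $w\ge1$, the complexes
\begin{equation}\label{eq.three}
0\to(\Lambda^wV^*)^\s\xrightarrow{\ D\ }(\Lambda^{w-1}V^*\otimes V^*)^\s
\xrightarrow{\ \pm\partial_w^*\ }(\Lambda^wV^*\otimes\s^*)^\s\to0 ,
\end{equation}
whose terms lie in degrees $w,w+1,w+2$ and have dimensions $c_w,a_{w-1},b_w$. The map $D$ is injective,
because following it by the wedge product gives $\pm w$ times the identity. So we can choose a graded
space $R\subset\Omega$ of cocycles such that $H^*(B)=\C\oplus R$.

\begin{prop}\label{prop.tor}
As graded vector spaces, $H^*(\cC)\cong A\otimes\bigoplus_{j\ge0}R[1]^{\otimes j}$, where $R[1]$ is $R$
with its degrees lowered by $1$.
\end{prop}

\begin{proof}
We first show that the map
\begin{equation}\label{eq.EM}
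\C\otimes^{\mathbf L}_B\Phi(M)\longrightarrow M^\s\subset M,
\end{equation}
induced by the projection $\Phi(M)\to M^\s$, is a quasi-isomorphism. The action of $\bar x$ is a null
homotopy for the action of $x\in\g$. So $\g$ acts trivially on $H^*(M)$, and the inclusion
$M^\s\subset M$ is a quasi-isomorphism. The assertion is clear for a trivial module concentrated in one
degree. Since $\f$ lowers cohomological degrees, the canonical truncations $\tau_{\le k}M$ are
submodules. Moreover, $\tau_{\le k}M/\tau_{\le k-1}M$ maps quasi-isomorphically onto the trivial module
$H^k(M)$. By induction the assertion holds for every $\tau_{\le k}M$, and hence for their union $M$.

Next consider the surjective map of dg $B$-modules $\Phi(\cC)\to A$ that kills $\g^*$ and $\cC^{>0}$. Up
to a shift, its kernel is the cone of
\[
\theta+D:(\Lambda V^*\otimes\cC^{>0})^\s\longrightarrow(\Lambda V^*\otimes\g^*\otimes\cC)^\s .
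\]
The map $\theta:\cC^{k+1}\to\g^*\otimes\cC^k$ is bijective. It preserves the degree in $\Lambda V^*$,
whereas $D$ lowers it. So $\theta+D$ is bijective and $\Phi(\cC)\to A$ is a quasi-isomorphism.

Finally, $\C\oplus R$ is a subalgebra of $B$ with zero differential, and its inclusion is a
quasi-isomorphism. Applying \eqref{eq.EM} to $\cC$ we get
\[
H^*(\cC)\cong H^*\big(\C\otimes^{\mathbf L}_{\C\oplus R}A\big).
\]
Since $R\cdot R=0$ and $R\cdot A=0$, the normalized bar complex computing the right hand side has zero
differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.leibniz}]
The cohomology of $\Omega$ is $H^*(V,\g^*)^\s$ with its degrees raised by $2$. The space
$H^k(V,\g^*)^\s$ is dual to $H_k(V,\g)^\s$, which has dimension $e_{d-k}$. So $H^*(\Omega)$ has
Poincar\'e polynomial $t^2h(t)$. By \eqref{eq.three}, $R$ has Poincar\'e polynomial
$t^2h(t)-t(I(t)-1)$. Proposition \ref{prop.tor} now gives \eqref{eq.HL}.

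The same proposition shows that $HL_*(\g)$ has finite dimension if and only if $R=0$, that is, if and
only if all the complexes \eqref{eq.three} are exact. In that case the Poincar\'e series is $I(t)$.

Suppose that $V\ne0$ and that all these complexes are exact. For $w=d$ the three dimensions are $1$,
$\dim\mathrm{End}_\s(V)$ and $0$. Hence $V=V(m)$ is irreducible. Recall that
\[
\Lambda^2V(m)=V(2m-2)\oplus V(2m-6)\oplus\cdots,
\]
and that $a_3=\lfloor(m+3)/6\rfloor$ for odd $m$ (see \cite[\S3]{BW2}). Each of the following cases
contradicts exactness.
\begin{itemize}
\item If $m=0$, the dimensions for $w=2$ are $0,1,0$.
\item If $m=2$, or $m>0$ and $m\equiv0\bmod4$, then $\kappa_w\ne0$ for $w=1$ or $w=3$. So
$\partial_w^*$ is not onto.
\item If $m\ge6$ and $m\equiv2\bmod4$, the dimensions for $w=d-1$ are $c_1=0$, $a_2=1$, $b_1=0$.
\item If $m\ge9$ is odd, the dimensions for $w=d-2$ are $c_2=1$, $a_3\ge2$, $b_2=0$.
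\end{itemize}

Conversely, let $m\in\{1,3,5,7\}$. If $w$ is odd or $w>d+1$, all three terms vanish. If $w$ is even and
$2\le w\le d$, the dimensions are $1,1,0$. This follows from the facts just recalled, the symmetry
$k\mapsto d-k$, and the decomposition
\[
\Lambda^4V(7)=V(0)\oplus2V(4)\oplus2V(8)\oplus V(10)\oplus V(12)\oplus V(16).
\]
As $D$ is injective, \eqref{eq.three} is exact for all $w$, and $I(t)=1+t^2+\dots+t^{m+1}$.
\end{proof}

\begin{note}
For $V=V(2)$, $V(4)$ and $V(6)$ the space $R$ has dimension $1$, and the series \eqref{eq.HL} is,
respectively,
\[
\frac{1+t^3}{1-t^2},\qquad\frac{1+t^5}{1-t^4},\qquad\frac{(1+t^3)(1+t^4)}{1-t^6}.
\]
\end{note}

\section{Appendix. Multiplicities and line bundles}\label{appendix}

If an $\s$-module $U$ has character $\chi_U(q)$, then $\dim U^\s$ is the constant term of
$(1-q^2)\chi_U(q)$. Hence, if $w_1,\dots,w_d$ are the weights of $V$,
\begin{equation}\label{eq.char}
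\dim\Hom_\s(\Lambda^kV,U)=[t^kq^0]\ (1-q^2)\,\chi_U(q)\prod_{i=1}^d(1+tq^{w_i}).
\end{equation}
Taking $U=V$, $\s$ and $\C$ gives $a_k$, $b_k$ and $c_k$. For $V=V(m)$ this is the Cayley--Sylvester
formula: $[\Lambda^kV(m):V(r)]$ is the coefficient of $q^{(k(m+1-k)-r)/2}$ in
$(1-q)\genfrac{[}{]}{0pt}{}{m+1}{k}_q$.

The group $S$ has no non-trivial characters, so a line bundle on $\PP$ or on $C$ has only one
$S$-equivariant structure. We have used the following consequences of the cohomology of projective space
\cite[Theorem III.5.1]{Ha}.
\begin{enumerate}[(i)]
\item On $\PP$ we have $H^0(\cO(k))\cong\mathrm{Sym}^k\s$, $H^1(\cO(k))=0$ and
$H^2(\cO(k))\cong\mathrm{Sym}^{-k-3}\s$, where negative symmetric powers are zero. Since
$\mathrm{Sym}^k\s=V(2k)\oplus V(2k-4)\oplus\cdots$, the module $V(2j)$ occurs in it once if $k-j$ is even
and non-negative, and does not occur otherwise.

\item A line bundle of degree $k$ on $C$ has $H^0=V(k)$ and $H^1=V(-k-2)$, where $V(r)=0$ for $r<0$. So
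its $H^0$ has invariants only if $k=0$, and its $H^1$ has invariants only if $k=-2$.

\item Let $L$ be an equivariant invertible sheaf on the multiple conic $(\det x)^\nu=0$, and let
$k=\deg L|_C$. Then $H^0(L)^S$ has dimension $1$ if $k=4r$ for some $0\le r\le\nu-1$, and $H^1(L)^S$ has
dimension $1$ if $k=4r-2$ for some $0\le r\le\nu-1$. In all other cases these spaces are zero. Indeed,
the powers of the ideal of $C$ filter $L$ with quotients of degrees $k-4r$, $0\le r\le\nu-1$. These degrees
are distinct and congruent modulo $4$, so by (ii) at most one quotient has invariant cohomology.
\end{enumerate}

\end{document}
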